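\documentclass[aps, pra, twocolumn, nofootinbib]{revtex4-2}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{physics}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Complete Selection Rule for Topological Amplifiers in Bogoliubov-de Gennes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bosonic Bogoliubov-de Gennes (BdG) system can act as a topological amplifier only if its bulk stays stable where particle and hole levels cross. Ling and Kain [Phys. Rev. A 104, 013305 (2021)] showed that this is so at weak pairing when a commutator between hopping and pairing vanishes. Their condition is sufficient but not necessary. We present a selection rule that is both. We first express the growth rate of a crossing of any degeneracy, integrated over the chemical potential, as an explicit series. The series converges whenever the pairing is less than half the distance to the other levels. We then prove that the crossing is stable at every chemical potential if and only if finitely many coefficients vanish, fewer than $N^4/2$ for an $N\times N$ Hamiltonian. Otherwise the first nonzero coefficient fixes an odd power law for the growth rate. For interband crossings of two-band Chern insulators the rule collapses to a single matrix identity. We use it to show that the BdG extension of the spinful Haldane model remains a topological amplifier when time reversal symmetry is broken.
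\end{abstract}

\maketitle

\section{Introduction}

Topological band structures force modes to exist on the boundary of a sample \cite{hasan}, and such modes are now studied with cold atoms and photons as well as with electrons \cite{cooper,ozawa}. Bosons can occupy an edge mode in large numbers. A pairing term in a bosonic Bogoliubov-de Gennes (BdG) Hamiltonian can therefore make the edge population grow exponentially, and this is the basis of several proposals for a topological amplifier \cite{barnett,galilo,engelhardt,peano}. The difficulty is to keep the same term from destabilizing the bulk.

At weak pairing, instabilities start where a particle level crosses a hole level \cite{nakamura}. Such a crossing is also called a Krein collision \cite{yakubovich,flynn}. One strategy is to avoid it by keeping particle and hole bands apart \cite{peanoSB}, and much is known about systems with such a Krein gap \cite{ughrelidze}. When the levels do cross, Krein's theory says that \emph{some} small perturbation destabilizes them \cite{yakubovich}. It does not say whether a \emph{given} pairing does. Particular symmetries are known to give protection \cite{galilo,lee}, and high-order instabilities have been computed in particular problems, such as water waves \cite{berti}.

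The closest earlier result is the theorem of Ling and Kain \cite{LK1}, later adapted to spin sectors \cite{LK2}. For a single pair of states crossing away from zero energy, it gives the first-order growth rate as a matrix element of
\begin{equation}
\label{eq:comm}
\lceil A,B\rfloor=A(k)B(k)-B(k)A^*(-k),
\end{equation}
where $A$ is the number conserving part of the Hamiltonian and $B$ is the pairing. (For fermions, this commutator is known as the superconducting fitness \cite{ramires}.) They also showed that all energy corrections are real if $\lceil A,B\rfloor=0$. This leaves open every case in which the matrix element vanishes but the commutator does not. The crossing may then be exactly stable, or it may fail at a higher order. The goal of the present work is to decide between these possibilities for every finite BdG matrix.

In Sec.~\ref{sec:theorem}, we derive an exact formula for the gain of one crossing (Theorem~\ref{th:gain}). From it we obtain our main result, a necessary and sufficient selection rule made of finitely many conditions (Theorem~\ref{th:rule}). Neither theorem restricts the degeneracy or the energy of the crossing. The analysis of higher orders is in Appendix~\ref{app:higher}. In Sec.~\ref{sec:application}, we reduce the rule to closed form for two-band Chern insulators (Theorem~\ref{th:chern}). We then apply it to the model of Refs.~\cite{galilo,LK1}, with details in Appendix~\ref{app:model}. Section~\ref{sec:conclusion} contains our conclusions.

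\section{A complete stability theorem for bosonic B\lowercase{d}G systems}
\label{sec:theorem}

Consider the $N\times N$ Hamiltonian
\begin{equation}
\label{eq:H}
H=\begin{pmatrix}A-\mu&\lambda B\\-\lambda B^\dag&\mu-\tilde A\end{pmatrix}.
\end{equation}
Here $A$ and $\tilde A$ are Hermitian, $B$ is arbitrary, and the real parameter $\lambda$ sets the pairing strength. A Bloch Hamiltonian has this form with $\tilde A=A^*(-k)$. So do a stripe, a finite disordered sample, and each sector of a conserved spin. We display the chemical potential $\mu$, which is set in practice by a pump frequency or a Zeeman shift. For real $\mu$ we have $H^\dag=\Sigma_zH\Sigma_z$ with $\Sigma_z=\mathrm{diag}(1,-1)$, so $\det(E-H)$ is a real polynomial in $E$, $\mu$ and $\lambda$. We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_2$ for the Hilbert-Schmidt norm, and
\begin{equation}
\beta=|\lambda|\norm{B}.
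\end{equation}

At $\lambda=0$, a level $\omega$ of $A$ and a level $\tilde\omega$ of $\tilde A$ cross at chemical potential and energy
\begin{equation}
\mu_0=(\omega+\tilde\omega)/2,\qquad E_0=(\omega-\tilde\omega)/2 .
\end{equation}
Pairing moves the crossing by an amount of order $\lambda^2$. Real energies at $\mu=\mu_0$ may thus mean only that an instability has moved to a nearby $\mu$ or $k$. For this reason we follow the crossing through all values of $\mu$.

We first locate the unstable modes. Let $(u,v)$ be an eigenvector with eigenvalue $E$, allow $\mu$ to be complex, and put
\begin{equation}
x=\mu+E,\qquad y=\mu-E .
\end{equation}
The eigenvalue equation becomes
\begin{equation}
\label{eq:uv}
(A-x)u=-\lambda Bv,\qquad(\tilde A-y)v=-\lambda B^\dag u .
\end{equation}
Multiplying by $u^\dag$ and $v^\dag$, respectively, and adding the imaginary parts gives
\begin{equation}
\label{eq:flux}
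(\norm{u}^2+\norm{v}^2)\Im\mu+(\norm{u}^2-\norm{v}^2)\Im E=0 .
\end{equation}
Hence every eigenvalue obeys
\begin{equation}
\label{eq:im}
|\Im E|\ge|\Im\mu| .
\end{equation}
If $\mu$ is real and $E$ is not, Eq.~(\ref{eq:flux}) gives $\norm{u}=\norm{v}$. By Eq.~(\ref{eq:uv}), $x$ then lies within $\beta$ of a level of $A$, and $y$ lies within $\beta$ of a level of $\tilde A$.

This lets us assign each unstable mode to a resonance. Let $\mathcal S$ and $\tilde{\mathcal S}$ be sets of levels of $A$ and $\tilde A$, for instance single levels or whole bands. Suppose that each set is at least $\delta>2\beta$ away from the remaining levels of its matrix. A mode with $\Im E>0$ at real $\mu$ \emph{belongs to the resonance} $(\mathcal S,\tilde{\mathcal S})$ if $x$ is within $\beta$ of $\mathcal S$ and $y$ is within $\beta$ of $\tilde{\mathcal S}$. It cannot leave the resonance as $\mu$ varies, except by becoming stable. We define the integrated gain
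\begin{equation}
\label{eq:W}
W=\frac2\pi\int_{-\infty}^{\infty}d\mu\sum\Im E ,
\end{equation}
where the sum runs over these modes with algebraic multiplicity. An unstable mode persists on an interval of $\mu$. Thus $W=0$ if and only if the resonance has no unstable mode at any $\mu$, in which case we call it stable.

To compute $W$, we introduce $R(x)=(x-A)^{-1}$ and $\tilde R(y)=(y-\tilde A)^{-1}$. With $H_0$ the Hamiltonian at $\lambda=0$, the Schur complement formula gives
\begin{equation}
\label{eq:K}
\frac{\det(E-H)}{\det(E-H_0)}=\det(1-\lambda^2RB\tilde RB^\dag)\equiv K(x,y).
\end{equation}
When $x$ and $y$ are each farther than $\beta$ from the corresponding spectrum, $K\neq0$ and
\begin{equation}
\label{eq:logK}
-\log K=\sum_{j\ge1}\frac{\lambda^{2j}}{j}\tr\big[(RB\tilde RB^\dag)^j\big].
\end{equation}

For a polynomial $f(x,y)$, and with $E=a+ib$, let
\begin{equation}
\label{eq:L}
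L(f)=\frac1\pi\int d\mu\sum_{b>0}\int_{-b}^{b}ds\,f(\mu+a+is,\mu-a-is),
\end{equation}
where the sum now includes all unstable modes. We evaluate $L(f)$ by a contour argument borrowed from the theory of periodic Dirac operators \cite{korotyaev}. By linearity we may take $f$ to have real coefficients. Choose a real polynomial $\Phi(\mu,E)$ with $\partial_E\Phi=f(\mu+E,\mu-E)$. The integral over $s$ in Eq.~(\ref{eq:L}) then equals $2\Im\Phi(\mu,E)$.

For $\Im\mu>0$, Eq.~(\ref{eq:im}) excludes real eigenvalues. The sum $T(\mu)$ of $\Phi(\mu,E)$ over the eigenvalues in the lower half-plane is therefore analytic there. As $\mu$ approaches the real axis, $\Im T$ tends to $-\sum_{b>0}\Im\Phi$, because real eigenvalues contribute nothing and the others come in conjugate pairs.

Fix a circle $\mathcal C$ about the origin with radius larger than $\norm{A}+\beta$, and let $|\mu|=\Lambda$ be large. No eigenvalue can have $x$ on $\mathcal C$ while the pairing is turned on, since $K\neq0$ there. On the upper half of the circle $|\mu|=\Lambda$, the eigenvalues in $T$ are thus those with $x$ inside $\mathcal C$, as they are at $\lambda=0$. This description extends $T$ to the whole circle, with $T(\mu^*)=T(\mu)^*$. Cauchy's theorem in the upper half-disc now gives
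\begin{equation}
\label{eq:Tint}
\oint_{|\mu|=\Lambda}T\,d\mu=-2i\int\Im T(\mu+i0)\,d\mu=i\pi L(f).
\end{equation}
On the other hand, the argument principle and an integration by parts give
\begin{equation}
\label{eq:arg}
T-T|_{\lambda=0}=-\oint_{\mathcal C}\frac{dx}{2\pi i}\,(f\log K)(x,2\mu-x),
\end{equation}
and $T|_{\lambda=0}$ is a polynomial in $\mu$. We integrate Eq.~(\ref{eq:arg}) over $\mu$ and change variables to $y=2\mu-x$ at fixed $x$. The result is
\begin{equation}
\label{eq:Lf}
L(f)=-\oint\frac{dx}{2\pi i}\oint\frac{dy}{2\pi i}\,f(x,y)\log K(x,y).
\end{equation}

It remains to isolate one resonance. Choose $r$ with $\beta<r<\delta/2$. Let $U$ and $\tilde U$ be the unions of the closed discs of radius $r$ about the levels of $A$ and of $\tilde A$. In each term of Eq.~(\ref{eq:logK}) the contours can be moved to $\partial U$ and $\partial\tilde U$, where the series converges uniformly. The points sampled in Eq.~(\ref{eq:L}) also lie in $U\times\tilde U$. Both sides of Eq.~(\ref{eq:Lf}) are therefore continuous under uniform convergence of $f$ on $U\times\tilde U$.

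The complement of $U$ is connected, since all its discs are centered on the real axis. The discs around $\mathcal S$ are disjoint from the others. By Runge's theorem, polynomials in $x$ approximate uniformly on $U$ the function that equals $1$ on the discs around $\mathcal S$ and $0$ on the rest. The same holds for $\tilde{\mathcal S}$. Taking for $f$ the product of these polynomials, we have $L(f)\to W$, which proves the following theorem.

\begin{theorem}
\label{th:gain}
For $2|\lambda|\norm{B}<\delta$, the integrated gain of the resonance $(\mathcal S,\tilde{\mathcal S})$ is the convergent series
\begin{equation}
\label{eq:series}
W=\sum_{j\ge1}\lambda^{2j}\sum_{\omega\in\mathcal S}\sum_{\tilde\omega\in\tilde{\mathcal S}}w_j(\omega,\tilde\omega),
\end{equation}
where
\begin{equation}
\label{eq:wj}
w_j=\frac1j\mathop{\mathrm{Res}}_{x=\omega}\mathop{\mathrm{Res}}_{y=\tilde\omega}\tr\Big\{\big[R(x)B\tilde R(y)B^\dag\big]^j\Big\}.
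\end{equation}
\end{theorem}

Summing over all levels gives $W=\lambda^2\tr BB^\dag$, a trace formula of the known kind \cite{korotyaev}. What matters here is the share of a single resonance. Growth rates have square-root singularities at the ends of each unstable window, but their integral is analytic in $\lambda$. Stability thus becomes the vanishing of explicit coefficients.

Let $P$ and $\tilde P$ project onto the levels $\omega$ and $\tilde\omega$, which may be degenerate. The first coefficient is $w_1=\norm{G_1}_2^2$, where
\begin{equation}
\label{eq:G1}
G_1=PB\tilde P,\qquad 2E_0G_1=P\lceil A,B\rfloor\tilde P,
\end{equation}
and $\lceil A,B\rfloor=AB-B\tilde A$. This is the matrix element found in Ref.~\cite{LK1}. If $G_1=0$, any term of Eq.~(\ref{eq:wj}) in which $P$ and $\tilde P$ occupy neighboring resolvents vanishes. Then $w_2=0$. For $j=3$ the two projectors must sit opposite each other in the trace, so that
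\begin{equation}
\label{eq:G3}
w_3=\norm{PB\tilde R_0B^\dag R_0B\tilde P}_2^2 .
\end{equation}
Here $R_0$ and $\tilde R_0$ are the resolvents at $\omega$ and $\tilde\omega$ with the resonant levels removed.

Appendix~\ref{app:higher} shows that this pattern continues. It constructs effective couplings $G_1,G_3,G_5,\ldots$, and the first nonzero coefficient is the squared norm of the first nonzero coupling. It also shows that the list terminates: an instability that is absent up to a certain order never appears. This gives our main result.

\begin{theorem}
\label{th:rule}
Let $\omega$ and $\tilde\omega$ be levels of any degeneracy, each at least $\delta$ away from the other levels of its matrix. Put $M=N(N-1)$ and $J=M(M-1)/2<N^4/2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $w_j(\omega,\tilde\omega)=0$ for all odd $j\le J$.
\item[(b)] The resonance $(\omega,\tilde\omega)$ is stable for every $\lambda$ with $2|\lambda|\norm{B}<\delta$.
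\item[(c)] The resonance is stable for a sequence of nonzero $\lambda$ tending to zero.
\end{enumerate}
If they fail, the first nonzero coefficient $w_\nu=\norm{G_\nu}_2^2$ has odd index $\nu\le J$. The peak growth rate $\gamma$ of the resonance, maximized over $\mu$, then obeys
\begin{equation}
\label{eq:peak}
c|\lambda|^\nu\le\gamma\le C|\lambda|^\nu
\end{equation}
for small $\lambda$, with positive constants $c$ and $C$.
\end{theorem}

Theorem~\ref{th:gain} extends this rule to whole bands. If every pair of levels in $\mathcal S\times\tilde{\mathcal S}$ satisfies (a), the two bands are stable until $\beta$ reaches half the band gap, however small the level spacing is. If one pair violates (a), they are unstable at arbitrarily weak pairing.

The rule of Ref.~\cite{LK1} is a special case. If $\lceil A,B\rfloor=0$, then $B\tilde R(y)=R(y)B$ and $BB^\dag$ commutes with $A$. The trace in Eq.~(\ref{eq:wj}) is then a combination of terms $(x-\omega')^{-j}(y-\omega')^{-j}$, so every $w_j$ with $E_0\ne0$ vanishes.

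A stable resonance also has no Jordan blocks, as the eigenvalue curves of Ref.~\cite{kollar} show. The eigenvalues $\mu_i(E)$ of the Hermitian matrix $\Sigma_z(H-E)+\mu$ can be chosen analytic in real $E$ \cite{kato}, and $\det(E-H)=\pm\prod_i[\mu_i(E)-\mu]$. A Jordan block requires one factor to have a multiple zero. That factor then has nonreal zeros at some nearby real $\mu$.

For nondegenerate levels we can say more. At small $\lambda$ and small $z=\mu-\mu_0$, exactly two eigenvalues $E_{1,2}$ lie near $E_0$. The function $(E_1-E_2)^2/4$ is analytic, is even in $\lambda$, and equals $z^2$ at $\lambda=0$. The Weierstrass preparation theorem gives
\begin{equation}
\label{eq:pair}
\frac{(E_1-E_2)^2}{4}=\big[(\mu-\mu_c)^2-h^2\big]\big[1+O(\lambda^2)\big],
\end{equation}
where $\mu_c-\mu_0$ and $h^2$ are analytic and $O(\lambda^2)$. For nonreal $\mu$, Eq.~(\ref{eq:im}) keeps $E_1$ and $E_2$ in opposite half-planes. Both zeros of Eq.~(\ref{eq:pair}) are therefore real, and $h^2\ge0$. Integrating the growth rate over $\mu$ gives $W=h^2[1+O(\lambda^2)]$.

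Now let the Hamiltonian depend analytically on $k$, fix $\mu$, and suppose that $\mu_0(k)=\mu$ and $\nabla\mu_0\neq0$ at some $k_0$. Near $k_0$, the equation $\mu_c(k,\lambda)=\mu$ defines a smooth surface. If $h\neq0$ at a point of this surface, that point is unstable. If $h$ vanishes on the whole surface, so does the gradient of the nonnegative function $h^2$. At distance $t$ from the surface we then have $h\le C|\lambda|t$ and $|\mu-\mu_c|\ge ct$, so the energies are real at small $\lambda$.

\begin{corollary}
\label{cor:pair}
At small $\lambda$, a nondegenerate pair is unstable exactly for $|\mu-\mu_c|<h$. If $\nu$ is finite, both $h$ and $\gamma$ equal $|\lambda|^\nu\sqrt{w_\nu}\,[1+O(\lambda^2)]$. At fixed $\mu$, a transversal band crossing is stable near $k_0$ if and only if $W(k,\lambda)=0$ on the surface $\mu_c(k,\lambda)=\mu$.
\end{corollary}

For $\nu=1$ this recovers the growth rate of Ref.~\cite{LK1}. For $\nu\geq3$, the unstable window is narrower than a shift of order $\lambda^2$. Perturbation theory at fixed $\mu=\mu_0$ and fixed $k$ then misses it.

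Two examples show that both alternatives in Theorem~\ref{th:rule} occur when $G_1=0$ but $\lceil A,B\rfloor\neq0$. Both are BdG systems, because any triple $(A,\tilde A,B)$ is a sector of a system with two boson species.

First, take $A$ and $\tilde A$ diagonal, with $n$ distinct levels each. Let $B$ link the states into a chain $p_1,h_1,p_2,\ldots,p_n,h_n$ of alternating particles and holes. For the resonance of $p_1$ with $h_n$, the coefficient $w_j$ is a sum over closed walks of length $2j$ that visit both ends. The shortest such walk is unique up to its starting point and has nonzero weight. Hence $\nu=2n-1=N-1$. Every odd order occurs, and no test of fixed order can decide stability for all $N$.

Second, take $A$ real with nondegenerate levels, $\tilde A=A+\Omega$ for a real number $\Omega$, and $B$ real and antisymmetric. For real $x$ and $y=x+\Omega$, Eq.~(\ref{eq:uv}) is the real form of the eigenvalue problem of the Hermitian matrix $A-i\lambda B$. Its solutions therefore come in pairs. The resonance $(\omega,\omega+\Omega)$ thus keeps a crossing with two independent eigenvectors, at which Eq.~(\ref{eq:pair}) has a double zero. So $h=0$, and the resonance is exactly stable, although the commutator $[A,B]-\Omega B$ is in general nonzero.

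\section{Applications: Two-band Chern insulators and the spinful Haldane model}
\label{sec:application}

Topology can shorten the list of conditions considerably. Consider a two-dimensional lattice with $2\times2$ blocks
\begin{equation}
A(k)=d_0+\mathbf d\cdot\boldsymbol\sigma,\qquad\tilde A(k)=\tilde d_0+\tilde{\mathbf d}\cdot\boldsymbol\sigma ,
\end{equation}
and pairing $B(k)$. We assume that all couplings have finite range, so that the entries are Laurent polynomials in $e^{ik_1}$ and $e^{ik_2}$. We also assume that $d=|\mathbf d|$ and $\tilde d=|\tilde{\mathbf d}|$ never vanish, and that the bands have nonzero Chern numbers. The band energies are $\omega_\pm=d_0\pm d$ and $\tilde\omega_\pm=\tilde d_0\pm\tilde d$, with projectors $P_\pm$ and $\tilde P_\pm$.

Let $I$ be an open interval of $\mu$ that contains an interband crossing. That is, $I$ contains $(\omega_++\tilde\omega_-)/2$, or $(\omega_-+\tilde\omega_+)/2$, at some $k$. The two cases are symmetric, so we take the first. If the bulk is stable throughout $I$ at arbitrarily weak pairing, Theorem~\ref{th:rule} requires
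\begin{equation}
\label{eq:inter}
P_+B\tilde P_-=0
\end{equation}
on an open set of momenta. By analyticity, Eq.~(\ref{eq:inter}) then holds for all $k$.

Let $\mathbb F$ be the field of rational functions of $e^{ik_1}$ and $e^{ik_2}$. We claim that $d\notin\mathbb F$. Otherwise $d$, whose square is a Laurent polynomial, would be a Laurent polynomial itself. Then $\mathbf d\cdot\boldsymbol\sigma-d$ would be a finite-range periodic Hamiltonian with an isolated, exactly flat band of nonzero Chern number. Chen et al.\ \cite{chen} proved that no such Hamiltonian exists. Likewise $\tilde d\notin\mathbb F$.

The field $\mathbb F(d,\tilde d)$ therefore has an automorphism that fixes $\mathbb F$ and reverses the signs of both $d$ and $\tilde d$. If $d\tilde d\in\mathbb F$, it is the nontrivial automorphism of a quadratic extension. If not, the two signs can be reversed independently. Applied to Eq.~(\ref{eq:inter}), it gives $P_-B\tilde P_+=0$. Hence $B$ connects only bands with the same label, and $H$ splits into two $2\times2$ blocks. We arrive at the following theorem.

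\begin{theorem}
\label{th:chern}
Under the above assumptions, if the bulk is stable for all $\mu\in I$ along a sequence of nonzero $\lambda\to0$, then
\begin{equation}
\label{eq:flat}
\frac{\mathbf d\cdot\boldsymbol\sigma}{d}\,B=B\,\frac{\tilde{\mathbf d}\cdot\boldsymbol\sigma}{\tilde d}\qquad\text{for all }k .
\end{equation}
Conversely, if Eq.~(\ref{eq:flat}) holds, then at any pairing strength the spectrum is
\begin{equation}
\label{eq:spec}
E=\frac{\omega_s-\tilde\omega_s}{2}\pm\sqrt{\Big(\frac{\omega_s+\tilde\omega_s}{2}-\mu\Big)^2-\lambda^2|B_s|^2},
\end{equation}
with $s=\pm$ and $|B_s|=\|P_sB\tilde P_s\|$. Interband crossings then cause no instability.
\end{theorem}

For these systems, the condition that is both necessary and sufficient is the vanishing of the commutator (\ref{eq:comm}) for the \emph{flattened} Hamiltonians. The dispersions of the bands play no role in it.

We apply this to the honeycomb model of Refs.~\cite{galilo,LK1}, defined in Appendix~\ref{app:model}. Its parameters are the hoppings $t_1>0$ and $t_2e^{\pm i\phi}$, a uniform potential $q$, a staggered potential $m$, and an onsite pairing $\Delta>0$. In one spin sector,
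\begin{equation}
\label{eq:model}
A=D+\epsilon,\quad\tilde A=D-\epsilon,\quad\lambda B=\Delta,\quad\mu=-q .
\end{equation}
Here $D$ is the Haldane Hamiltonian \cite{haldane} with purely imaginary second-neighbor hopping of size $\tau=t_2\sin\phi$. The operator $\epsilon$ is the real second-neighbor hopping, of size $t_2\cos\phi$. The other sector is the particle-hole image of this one.

The commutator $\lceil A,\lambda B\rfloor=2\Delta\epsilon$ vanishes only for $\cos\phi=0$, where the model has time reversal symmetry. References~\cite{LK1,LK2} accordingly tie amplifier operation to that symmetry. In the bulk, however, $\epsilon(k)$ is a scalar in sublattice space, as in the Bloch Hamiltonian studied in Ref.~\cite{LK2}. So $\mathbf d=\tilde{\mathbf d}$, and Eq.~(\ref{eq:flat}) holds for every $\phi$. The spectrum is
\begin{equation}
E=\epsilon(k)\pm\sqrt{[q+s\,d(k)]^2-\Delta^2},
\end{equation}
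which is real if $|q|+\Delta<g$, where $g=\min_kd(k)$.

The edge can nevertheless be unstable. Let $\rho=\sqrt{t_1^2+16\tau^2}$ and assume $4|\tau m|<\rho^2$. In Appendix~\ref{app:model} we find that a zigzag edge has, at momentum $\pi$, the exact eigenvalues
\begin{equation}
\label{eq:edge}
E=-2t_2\cos\phi\pm i\sqrt{\Delta^2-(q+mt_1/\rho)^2}.
\end{equation}
In its Chern phase the model is therefore a topological amplifier whenever
\begin{equation}
\label{eq:window}
|q+mt_1/\rho|<\Delta<g-|q| .
\end{equation}
For $m=q=0$ this window is open for every $\phi$ with $t_2\sin\phi\neq0$. Time reversal symmetry is not required.

In a finite sample, reflection at the boundary may still give extended states a small gain. Appendix~\ref{app:model} shows that, for a sample of any shape, every normalized mode obeys
\begin{equation}
\label{eq:weight}
|\Im E|\le C\eta .
\end{equation}
Here $\eta$ is the weight of the mode in a boundary layer of fixed thickness, and $C$ does not depend on the sample. A mode spread evenly across a stripe of $N_y$ cells thus has gain $O(1/N_y)$, while the edge gain (\ref{eq:edge}) does not decrease with $N_y$.

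We note that the stripe matrices printed in Refs.~\cite{LK1,LK2} multiply the $\cos\phi$ hopping by $\sigma_z$, whereas the lattice Hamiltonian given there multiplies it by the identity. For the $\sigma_z$ variant, $\mathbf d$ and $\tilde{\mathbf d}$ fail to be parallel unless $\cos\phi=0$. Equation~(\ref{eq:flat}) is then violated, in line with the instabilities reported in Ref.~\cite{LK1}.

\section{Conclusion}
\label{sec:conclusion}

We have given a necessary and sufficient selection rule for particle-hole crossings in bosonic BdG systems. It rests on an exact, convergent series for the integrated gain of one resonance. Finitely many coefficients decide stability, and the first nonzero one fixes the power law of the growth rate. The matrix element of Ling and Kain gives the first coefficient, and their commutator condition is one way of making all the coefficients vanish. For interband crossings of two-band Chern insulators the rule reduces to Eq.~(\ref{eq:flat}), which admits amplifiers without time reversal symmetry.

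Theorems~\ref{th:gain} and \ref{th:rule} apply to finite matrices without loss, and to pairing smaller than half the relevant level separation. We have not determined the largest possible order $\nu$. For even $N$ it lies between $N-1$ and $N^4/2$.

\appendix

\section{Higher-order couplings and the proof of Theorem \ref{th:rule}}
\label{app:higher}

By Theorem~\ref{th:gain}, $W$ is analytic in $\lambda$ for $2\beta<\delta$. Hence (b), (c), and the vanishing of all $w_j$ are equivalent. It remains to show that a first nonzero coefficient has an odd index $\nu\le J$, and to prove Eq.~(\ref{eq:peak}). If there are no other levels, we take $\delta$ to be any positive number.

\subsection{Effective couplings}

We use a Schrieffer-Wolff transformation \cite{SW} that is required to be analytic in $z=\mu-\mu_0$ on the disc $|z|\le\delta/4$. Divide the space into three blocks: the particle level $P$, the hole level $\tilde P$, and the rest. On the first two blocks, $H_0$ equals $E_0-z$ and $E_0+z$. Its other eigenvalues stay at least $\delta/2$ away from both. For a matrix function $X$, define $X^\#(z)=\Sigma_zX(z^*)^\dag\Sigma_z$, so that $H^\#=H$.

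Suppose we have found analytic, block off-diagonal matrices $X_1,\ldots,X_{l-1}$ with $X_i^\#=-X_i$, such that
\begin{equation}
H'=e^{-X}He^{X},\qquad X=\sum_{i<l}\lambda^iX_i(z),
\end{equation}
is block diagonal through order $\lambda^{l-1}$. Let $Y_l(z)$ be the off-diagonal part of $H'$ at order $\lambda^l$, and define
\begin{equation}
G_l=PY_l(0)\tilde P .
\end{equation}
For $l=1$ this is Eq.~(\ref{eq:G1}). Since $Y_l^\#=Y_l$, we have $\tilde PY_l(0)P=-G_l^\dag$.

To continue, we must solve $[H_0,X_l]=-Y_l$. The only denominator that can vanish is $\pm2z$, between $P$ and $\tilde P$. An analytic off-diagonal solution therefore exists if and only if $G_l=0$. It is unique, and hence obeys $X_l^\#=-X_l$. Conjugation by $\Sigma_z$ reverses the sign of $\lambda$, so by induction $\Sigma_zY_l\Sigma_z=(-1)^lY_l$. It follows that $G_l=0$ for even $l$.

We next relate $G_l$ to $W$. For $|z|=\delta/4$ and small $\lambda$, let $T(z)$ be the sum of the eigenvalues near $E_0-z$. It is given by Eq.~(\ref{eq:arg}) with $f=1$ and the contour $|x-\omega|=\delta/4$. As $z$ goes around its circle, $y=2\mu-x$ encircles $\tilde\omega$ once and no other level of $\tilde A$. Comparison with Theorem~\ref{th:gain} gives
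\begin{equation}
\label{eq:WT}
W=\frac1{\pi i}\oint_{|z|=\delta/4}T(z)\,dz .
\end{equation}

Assume that $G_i=0$ for all $i<l$. The off-diagonal part of $H'$ is then $\lambda^lY_l+O(\lambda^{l+1})$. On the circle, the block $P$ is spectrally separated from the other two. Second-order perturbation theory \cite{kato} gives, uniformly on the circle,
\begin{equation}
\begin{split}
T={}&\tr(PH'P)\\
&+\lambda^{2l}\tr\big[PY_l(E_0-z-H_0)^{-1}Y_lP\big]+O(\lambda^{2l+1}),
\end{split}
\end{equation}
where the inverse is taken on the complement of $P$. The first term is analytic in the disc and drops out of Eq.~(\ref{eq:WT}). The second trace has a single pole, from the block $\tilde P$, with residue $\norm{G_l}_2^2/2$. Since $W$ is even in $\lambda$,
\begin{equation}
\label{eq:WG}
W=\lambda^{2l}\norm{G_l}_2^2+O(\lambda^{2l+2}).
\end{equation}
Thus either all $G_l$ vanish and $W\equiv0$, or the first nonzero coefficient is $w_\nu=\norm{G_\nu}_2^2$ with $\nu$ odd.

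The upper bound in Eq.~(\ref{eq:peak}) follows from $H'$ at $l=\nu$. Modes of the resonance have $|z|\le\beta$ and $|E-E_0|\le\beta$. For real $z$, the first two diagonal blocks of $H'$ are Hermitian, and the third has a bounded resolvent in this region. The resolvent of the block diagonal part therefore has norm at most $\max(1/|\Im E|,C)$. The off-diagonal part is $O(\lambda^\nu)$, so a Neumann series shows that every eigenvalue in the region has $|\Im E|=O(|\lambda|^\nu)$.

\subsection{Termination}

Suppose that $W\not\equiv0$, so that $W>0$ for small $\lambda\ne0$. The idea is that an unstable window cannot be too narrow, because its ends are zeros of a polynomial of bounded degree.

The polynomial $\det(E-H)$ is monic in $E$ and has total degree $N$ in $(E,\mu,\lambda)$. Let $F$ be the product of its distinct irreducible real factors. The discriminant $\mathcal D(\mu,\lambda)$ of $F$ with respect to $E$ is nonzero and has total degree at most $M=N(N-1)$.

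Fix a small $\lambda\neq0$, and let $\mathcal U$ be the set of real $\mu$ at which the resonance has an unstable mode. It is open, bounded and nonempty. Where $\mathcal D\ne0$, the roots of $F$ are simple. As a real $\mu$ varies there, real roots stay real and nonreal roots stay nonreal. Every endpoint of $\mathcal U$ is therefore a zero of $\mathcal D$.

Consider an open disc in the complex $\mu$ plane with radius $r$ and center $\mu_*\in\mathcal U$, and suppose that it contains no zero of $\mathcal D$. The unstable eigenvalue at $\mu_*$ continues analytically to the whole disc. It is nonreal on the real diameter, as just noted, and it is nonreal elsewhere by Eq.~(\ref{eq:im}). So $\Im E$ is a positive harmonic function, with $\Im E\ge|\Im\mu|$. The mean value property gives
\begin{equation}
\label{eq:disc}
\Im E(\mu_*)\ge2r/\pi .
\end{equation}

We now bound the distance between zeros. Let $\mathcal D_1$ be the product of the distinct irreducible factors of $\mathcal D$ that depend on $\mu$. For small $\lambda\neq0$ it has the same zeros in $\mu$ as $\mathcal D$, and constant degree $p$ with $2\le p\le M$. Its discriminant with respect to $\mu$ is a nonzero polynomial in $\lambda$ of degree at most $M(M-1)=2J$. That discriminant is thus at least $c|\lambda|^{2J}$ in modulus.

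Mahler's inequality \cite{mahler} states that any two zeros of a polynomial of degree $p\ge2$ are at least
\begin{equation}
\sqrt3\,p^{-(p+2)/2}\,|\mathrm{disc}|^{1/2}\,\mathcal L^{1-p}
\end{equation}
apart, where $\mathcal L$ is the sum of the moduli of its coefficients. For $\mathcal D_1$, the sum $\mathcal L$ stays bounded as $\lambda\to0$. Distinct zeros of $\mathcal D$ are therefore separated by at least $\zeta=c'|\lambda|^{J}$.

Let $\mu_1$ be the left endpoint of an interval of $\mathcal U$. Then $(\mu_1,\mu_1+\zeta)\subset\mathcal U$. Each point in the middle half of this interval is the center of a zero-free disc of radius $\zeta/4$. Equation~(\ref{eq:disc}) gives $\Im E\ge\zeta/2\pi$ there, and hence
\begin{equation}
W\ge\frac{\zeta^2}{2\pi^2}=c''|\lambda|^{2J}.
\end{equation}
Together with Eq.~(\ref{eq:WG}), this proves $\nu\le J$.

Finally, the real parts of the zeros of $\mathcal D$ cut the real axis into at most $M+1$ open intervals. Each is either contained in $\mathcal U$ or disjoint from it. An interval of the first kind is the diameter of a zero-free disc, so by Eq.~(\ref{eq:disc}) its length is at most $\pi\gamma$. Since at most $N/2$ modes are unstable at any $\mu$,
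\begin{equation}
W\le N(M+1)\gamma^2 .
\end{equation}
With Eq.~(\ref{eq:WG}), this gives the lower bound in Eq.~(\ref{eq:peak}) and completes the proof.

\section{Edge modes of the BdG extension of the spinful Haldane model}
\label{app:model}

The lattice Hamiltonian of Ref.~\cite{LK1} is
\begin{equation}
\begin{split}
\hat H={}&-t_1\sum_{\langle ij\rangle}\hat b_i^\dag\hat b_j+t_2\sum_{\langle\langle ij\rangle\rangle}e^{-i\chi_{ij}\phi}\,\hat b_i^\dag s_z\hat b_j\\
&+\sum_i(q+m\xi_i)\hat b_i^\dag\hat b_i+\frac\Delta2\sum_i(\hat b_is_x\hat b_i+\mathrm{H.c.}).
\end{split}
\end{equation}
Here $\hat b_i$ has two spin components, on which the Pauli matrices $s_{x,z}$ act. The sign $\xi_i=\pm1$ labels the sublattice, and $\chi_{ij}=-\chi_{ji}=\pm1$ is the Haldane orientation. The spin-up hopping matrix is $D+\epsilon+q$, and the spin-down one is $D^*-\epsilon+q$. The equations of motion for $(\hat b_\uparrow,\hat b_\downarrow^\dag)$ close and give Eq.~(\ref{eq:model}). With $D_q=D+q$,
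\begin{equation}
\label{eq:Hmodel}
H=\epsilon+\begin{pmatrix}D_q&\Delta\\-\Delta&-D_q\end{pmatrix}.
\end{equation}

Take a half-plane with a zigzag edge, with rows $j\ge1$ and momentum $k$ along the edge. Let $I_\pm$ shift the row index. Then
\begin{equation}
\epsilon(k)=2t_2\cos\phi\,\Big[\cos k+\cos\frac k2\,(I_++I_-)\Big].
\end{equation}
At $k=\pi$ this is the number $-2t_2\cos\phi$, even in the presence of the edge. Every eigenvalue $\omega_e$ of $D(\pi)$ thus gives the eigenvalues $-2t_2\cos\phi\pm\sqrt{(q+\omega_e)^2-\Delta^2}$ of $H$.

Edge modes of the Haldane model were obtained in Refs.~\cite{galilo,LK2}, and we give a short derivation of the one we need. At $k=\pi$,
\begin{equation}
(D\psi)_j=\alpha\psi_{j-1}+m\sigma_z\psi_j+\alpha^\dag\psi_{j+1},
\end{equation}
with $\psi_0=0$ and $\alpha=-2\tau\sigma_z-t_1(\sigma_x+i\sigma_y)/2$. Define
\begin{equation}
\sigma_\parallel=\frac{4\tau\sigma_z+t_1\sigma_x}{\rho},\qquad\sigma_\perp=\frac{t_1\sigma_z-4\tau\sigma_x}{\rho}.
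\end{equation}
Then $\alpha=-\sigma_\parallel(\rho-t_1\sigma_\perp)/2$ and $\alpha^\dag=-\sigma_\parallel(\rho+t_1\sigma_\perp)/2$, while $\sigma_z=(4\tau\sigma_\parallel+t_1\sigma_\perp)/\rho$. Put $\psi_j=f_j\ket{\perp}$, where $\sigma_\perp\ket{\perp}=\ket{\perp}$. This is an eigenvector with $\omega_e=mt_1/\rho$ provided that
\begin{equation}
(\rho+t_1)f_{j+1}-\frac{8\tau m}{\rho}f_j+(\rho-t_1)f_{j-1}=0 .
\end{equation}
For $4|\tau m|<\rho^2$, both characteristic roots lie inside the unit circle. The solution with $f_0=0$ then decays exponentially, which proves Eq.~(\ref{eq:edge}).

To prove Eq.~(\ref{eq:weight}), consider on the infinite lattice the finite-range operator
\begin{equation}
Q=\begin{pmatrix}D_q^2&\Delta D_q\\\Delta D_q&D_q^2\end{pmatrix}.
\end{equation}
There $\epsilon$ commutes with $D_q$, and Eq.~(\ref{eq:Hmodel}) shows that $QH$ is Hermitian. If $|q|+\Delta<g$, we also have
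\begin{equation}
Q\ge\kappa\equiv(g-|q|)(g-|q|-\Delta)>0 .
\end{equation}
Let $\Pi$ project onto the sites outside a finite sample. A normalized mode $\psi$ of the sample obeys $H\psi-\Pi H\psi=E\psi$. Multiplying by $\psi^\dag Q$ and taking imaginary parts gives
\begin{equation}
(\psi^\dag Q\psi)\Im E=-\Im(\psi^\dag Q\,\Pi H\psi).
\end{equation}
The vectors $\Pi Q\psi$ and $\Pi H\psi$ depend only on the part of $\psi$ within the range of $Q$ or $H$ from the exterior. If that part has weight $\eta$, then $|\Im E|\le\norm{Q}\norm{H}\eta/\kappa$, which is Eq.~(\ref{eq:weight}).

\end{document}
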